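# The hydrodynamic limit of pinned billiard balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy, Hoskins and Steinerberger conjectured that a chain of pinned billiard balls with random energy exchange behaves on large scales like modulated white noise. Burdzy and Sylvester solved the transport equations with freezing that should govern its mean and standard deviation. We prove convergence to their solution for all times, through freezing and thawing, when each exchange is followed by a collision with probability $p\le p_0$. Here $p_0>0$ is an absolute constant. If $p\to0$ as the system grows, the noise is Gaussian white noise, as conjectured. For fixed $p$ it is a different stationary field, which we construct. For every $p\le1$ and deterministic initial data, we show that the Euler limit exists and is the Burdzy–Sylvester solution run at a speed $c(p)\ge0$.

## 1. Introduction

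### The model

There are $n$ balls with velocities $v_1,\dots,v_n$. Each site $1<y<n$ has a Poisson clock of rate one. When it rings, the triple $[y]=\{y-1,y,y+1\}$ is updated in two steps.

1. Its velocities are resampled uniformly, keeping their sum and their sum of squares fixed.
2. With probability $p$, one of its two adjacent pairs, chosen by a fair coin, collides. This puts the two velocities in increasing order.

The case $p=1$ is the model of [BHS], in continuous time.

Let $m_y(v)$ be the mean of $v$ on $[y]$. Put $\Pi_yv=v|_{[y]}-m_y(v)\mathbf 1$ and $r_y(v)=|\Pi_yv|$. An update replaces the triple by
$$m_y(v)\mathbf 1+r_y(v)\,e ,$$
where $e=(e_{-1},e_0,e_1)$ is a random unit vector orthogonal to $\mathbf 1$ and independent of $v$. With respect to the uniform law on the circle, $e$ has density
$$1+\tfrac p2\big(\operatorname{sgn}(e_0-e_{-1})+\operatorname{sgn}(e_1-e_0)\big).\tag{1.1}$$
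We call the Poisson process of marks $(y,t,e)$ the *noise*. It also defines a flow $\Phi_{s,t}$ on $\mathbb R^{\mathbb Z}$. A *solution* is a trajectory, and all solutions are driven by the same noise.

The conjectured limit equations on $[0,1]$ are
$$\mu_t=-\sigma_x\mathbf 1_{\sigma>0},\qquad \sigma_t=-\mu_x\mathbf 1_{\sigma>0},\qquad \sigma\ge0,\qquad \sigma(0,t)=\sigma(1,t)=0,\tag{1.2}$$
with the rule that a frozen region thaws as soon as it can. We take continuous data $\mu_0,\sigma_0$ with $\sigma_0\ge0$ and $\sigma_0(0)=\sigma_0(1)=0$. We write $(\mu,\sigma)$ for the solution constructed in [BS].

### Previous results

Burdzy, Hoskins and Steinerberger [BHS] derived one-step difference equations under the assumption that $v=\mu+\sigma W$, with $W$ Gaussian white noise. They left the hydrodynamic limit open. Following remarks of Tóth, they noted that the assumption should not be exact. They expected it to be accurate when there are $n^\alpha$ exchanges per collision, $0<\alpha<1$. The papers [BO, BS] study (1.2), but not the particle system.

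The general methods for Euler limits do not apply here.

- The coupling method [R, BGRS] treats attractive systems with one conservation law.
- The relative entropy method [Y, TV] needs explicit invariant measures and a smooth solution.
- Fritz and Tóth [FT] pass through singularities for a system with two conservation laws. They use product invariant measures and a symmetric part whose rate diverges with $n$, and they obtain subsequential limits.

### Results

An *equilibrium* is a solution $\xi_x(t)$, $x\in\mathbb Z$, $t\in\mathbb R$, with two properties. First, $\xi_0(0)$ is a function of the noise before time $0$, with mean $0$ and variance $1$. Second, $\xi_x(t)$ is the same function of the translated noise. There is at most one equilibrium (Lemma 3). Its *speed* is
$$c=2\gamma\,\mathbb E\,r_0(\xi),\qquad\text{where }\gamma=\frac p{\pi\sqrt2}.$$

**Theorem 1.** There is $p_0>0$ with the following properties. Let $(\zeta_x)$ be i.i.d. with mean $0$ and variance $1$, independent of the noise.

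(a) For $0\le p\le p_0$ there is an equilibrium $\xi^p$. Moreover $\mathbb E|(\Phi_{0,s}\zeta)_0-\xi^p_0(s)|^2\to0$ as $s\to\infty$, uniformly in $p$.

(b) For $0<p\le p_0$, the speed $c(p)$ is positive and $\xi^p(0)$ is not i.i.d. Gaussian. As $p\to0$, we have $c(p)\sim p/\sqrt\pi$, and $\xi^p(0)$ converges to i.i.d. standard Gaussians.

(c) Let $p=p_n\le p_0$ with $np_n\to\infty$. Start the $n$ balls from $v_x(0)=\mu_0(x/n)+\sigma_0(x/n)\zeta_x$. Then for every $t>0$, with $t_n=nt/c(p_n)$,
$$\frac1n\sum_{x=1}^n\mathbb E\,\big|v_x(t_n)-\mu(x/n,t)-\sigma(x/n,t)\,\xi^{p_n}_x(t_n)\big|^2\longrightarrow0.\tag{1.3}$$

In particular, the empirical densities of $v$ and $v^2$ converge to $\mu$ and $\mu^2+\sigma^2$. The choice $p_n=n^{-\alpha}$ gives the white noise conjecture for every $\alpha\in(0,1)$. Constant $p$ gives an Euler limit for all times for a fixed dynamics with two conservation laws and no explicit invariant measure.

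**Theorem 2.** Let $0<p\le1$, and let $V$ be the solution on $\mathbb Z$ with $V_x(0)=-x$. The limit
$$c=\lim_{t\to\infty}t^{-1}\big(\mathbb EV_0(t)^2\big)^{1/2}$$
exists. It is positive if and only if an equilibrium $\xi$ exists, and it is then the speed of $\xi$. If $\sigma_0=0$ and $v_x(0)=\mu_0(x/n)$, then for every $t>0$
$$\frac1n\sum_{x=1}^n\mathbb E\,\big|v_x(nt)-\mu(x/n,ct)-\sigma(x/n,ct)\,\xi_x(nt)\big|^2\longrightarrow0 .$$
The term containing $\xi$ is omitted if $c=0$.

I do not prove that $c>0$ for $p>p_0$. Thus at $p=1$ the limit is identified up to one constant, whose positivity remains open.

Sections 2–4 deduce the limit from the existence of an equilibrium, using an $\ell^2$ contraction. The main work is to construct the equilibrium, since energy could escape into rare high peaks or into very long waves. Section 5 controls the peaks, and Section 6 shows that the waves are damped.

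## 2. Contraction and currents

We write $|v|_q$ for the $\ell^q$ norm, $\|X\|_q$ for the $L^q(\mathbb P)$ norm, and $\nabla v_x=v_{x+1}-v_x$. The generator is $\mathcal L$ and the semigroup is $P_t$. Lipschitz constants refer to $\ell^2$. Constants $C$ do not depend on $p$.

The reflection $v_x\mapsto-v_{-x}$ preserves the law of the dynamics, and
$$\Phi(a+bv)=a+b\,\Phi v\qquad(a\in\mathbb R,\ b\ge0).\tag{2.1}$$
For two solutions $u,v$, an update at $y$ increases $\sum u_xv_x$ by
$$D_y(u,v)=r_y(u)r_y(v)-\Pi_yu\cdot\Pi_yv\ \ge0 .$$
Energy is conserved, so **the flow is pathwise 1-Lipschitz in $\ell^2$.** This coupling is familiar for Kac's model [T, H]. Here it survives the collisions.

By (1.1), $\mathbb Ee_j=\gamma j$ and $\mathbb Ee_j^2=1/3$. Hence
$$\mathcal L\sum_x\phi_xu_xv_x=\sum_ym_y(\phi)D_y+\gamma\sum_y(\phi_{y+1}-\phi_{y-1})J_y+\sum_x(\Delta\phi)_xu_xv_x,\tag{2.2}$$
where
$$J_y=m_y(u)r_y(v)+m_y(v)r_y(u),\qquad(\Delta\phi)_x=\sum_{y:\,x\in[y]}\big(m_y(\phi)-\phi_x\big).$$
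On $\mathbb Z$, the operator $\Delta$ generates a symmetric random walk of variance $4$ per unit time. Taking $u\equiv1$ gives the momentum balance, with $D_y=0$ and $J_y=r_y(v)$. For a translation invariant pair of solutions, first and second moments are conserved, and
$$\tfrac d{dt}\,\mathbb E(u_0-v_0)^2=-2\,\mathbb ED_0(u,v).\tag{2.3}$$

We use three facts about locality.

*Chains.* A chain is a sequence of updates, increasing in time, in which consecutive triples overlap. Counting chains gives a constant $\kappa$ with the following property. For $R\ge\kappa t$, the probability that a chain in $[0,t]$ joins a given site to one at distance $R$ is at most $e^{-R}$.

*Weighted norms.* Put $N_{x,L}(v)^2=\sum_ze^{-|z-x|/L}v_z^2$ for $L\ge1$. An update at $y$ increases $Z=N_{x,L}(u-v)^2$ by at most $C/L$ times the contribution of $[y]$ to $Z$. So $\mathcal LZ^{q/2}\le C_qZ^{q/2}/L$ for $q\ge2$, and
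$$\|N_{x,L}(u(t)-v(t))\|_q\le e^{C_qt/L}\,\|N_{x,L}(u(0)-v(0))\|_q.\tag{2.4}$$

*Tagged particles.* Start a particle at a site where $v\ne0$. When a triple containing it is updated, move it to a site $z$ of the triple with probability proportional to the new value of $v_z^2$. Given the noise $\omega$,
$$v_z(t)^2=\sum_xv_x(0)^2\,\mathbb P^\omega_x(X(t)=z).\tag{2.5}$$
In particular, energy moves only along chains.

## 3. An equilibrium gives the hydrodynamic limit

**Lemma 3.** There is at most one equilibrium. Let $\xi$ have its law at time $0$. Then $\bar r:=\mathbb Er_0(\xi)>0$. If $(u,\xi)$ is a translation invariant pair with $\mathbb Eu_0^2<\infty$ and $\mathbb ED_0(u,\xi)=0$, then
$$\mathbb E\,u_0\xi_0=\mathbb Er_0(u)/\bar r,\qquad \mathbb EJ_0(u,\xi)=\bar r\,\mathbb Eu_0 .\tag{3.1}$$

*Proof.* An update with $r_y>0$ almost surely makes all four gradients it touches nonzero. An update with $r_y=0$ does nothing. So a nonzero gradient stays nonzero, and a zero gradient next to a nonzero one becomes nonzero at a positive rate. By stationarity, either all gradients of $\xi$ vanish or none does. Since $\xi$ is ergodic and has variance $1$, none does.

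The equality $D_y=0$ now gives $\Pi_yu=b_y\Pi_y\xi$ with $b_y\ge0$. Consecutive triples share a nonzero gradient, so $b_y$ does not depend on $y$. Thus $u=a+b\xi$. The variables $a,b$ are shift invariant, so by the ergodic theorem they are independent of $\xi$.

If $u$ is a second equilibrium, (2.3) gives $\mathbb ED_0=0$. Then $a,b$ are shift invariant functions of the noise, hence constants, and the normalization gives $u=\xi$.

By uniqueness, the law of $\xi$ is reflection invariant, so $\mathbb E[m_0(\xi)r_0(\xi)]=0$. Substituting $u=a+b\xi$ gives (3.1). ∎

**Proposition 4.** Suppose that $np_n\to\infty$ and that there are equilibria $\xi^n$ for $p_n$. Suppose that $\xi^n(0)$ converges in law to the time-$0$ law of an equilibrium. Then (1.3) holds for the data $v_x(0)=\mu_0(x/n)+\sigma_0(x/n)\xi^n_x(0)$.

*Proof.* The particle flow is a contraction, and $(\mu,\sigma)$ depends continuously on its data in the uniform norm [BS, Theorem 7.3]. So we may assume that $\mu_0\pm\sigma_0$ are piecewise linear with nonzero slopes.

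For such data, $(\mu,\sigma)$ is Lipschitz, and on bounded time intervals the frozen and liquid zones are separated by finitely many segments [BS, Lemmas 6.4 and 9.3]. In a frozen zone $\mu$ is nondecreasing in $x$ [BS, proof of Theorem 7.3]. Hence, almost everywhere,
$$\mu_t+\sigma_x=0,\qquad\sigma_t+\mu_x\ge0,\qquad\sigma(\sigma_t+\mu_x)=0.\tag{3.2}$$
This is a constrained Friedrichs system of the kind studied in [DLS]. It conserves $\mathcal E=\int_0^1(\mu^2+\sigma^2)\,dx$.

Fix $t$ and $\varepsilon>0$. Choose smooth $(\phi,\psi)$ within $\varepsilon$ of $(\mu,\sigma)$ in $C^0\cap H^1([0,1]\times[0,t])$, with $\psi\ge0$ and with $\phi_x=\psi=0$ near $x=0,1$. To obtain them, extend $(\mu,\sigma)$ by its boundary values, compress slightly in $x$, and mollify.

Write $\xi,c,\bar r$ for the objects belonging to $p_n$, and evaluate all fields at time $ns/c$. Put
$$Z(s)=\frac1n\sum_x\mathbb E\big[v_x\big(\phi(\tfrac xn,s)+\psi(\tfrac xn,s)\xi_x\big)\big],\qquad \mathbb A[F]=\int_0^t\frac1n\sum_x\mathbb EF_x\,ds .$$
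By (2.2) and conservation of energy,
$$Z(t)-Z(0)=\frac nc\,\mathbb A[m(\psi)D]+\mathbb A\Big[\phi_tv+\phi_x\frac{r(v)}{\bar r}+\psi_tv\xi+\psi_x\frac{J(v,\xi)}{\bar r}\Big]+O\Big(\frac1{nc}\Big).\tag{3.3}$$

Let $\chi\ge0$ be smooth and vanish near $x=0,1$. Formula (3.3) with $(0,\chi)$ in place of $(\phi,\psi)$ shows that $\mathbb A[\chi D]\to0$. Consider the law of $(v,\xi)$ seen from a space-time point chosen with density proportional to $\chi$. These laws are tight, and every limit point satisfies the hypotheses of Lemma 3. The variables $v$, $r(v)$, $v\xi$ and $J$ are uniformly integrable, because $v$ is bounded in $L^2$ and $\xi^2$ is uniformly integrable. So (3.1) gives
$$\mathbb A\big[\chi\,(v\xi-r(v)/\bar r)\big]\to0,\qquad\mathbb A\big[\chi\,(J/\bar r-v)\big]\to0 .$$

By linearity these limits also hold for $\chi=\psi_t$ and $\chi=\psi_x$. Since $\psi$, $D$ and $r$ are nonnegative, (3.2) and (3.3) give
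$$Z(t)-Z(0)\ge\mathbb A\big[(\phi_t+\psi_x)v+(\psi_t+\phi_x)r(v)/\bar r\big]-o(1)\ge-C\varepsilon-o(1).$$
Also $Z(0)\ge\mathcal E-C\varepsilon-o(1)$. At time $t$, therefore,
$$\frac1n\sum_x\mathbb E(v_x-\phi-\psi\xi_x)^2=\mathcal E-2Z(t)+\int_0^1(\phi^2+\psi^2)\,dx+o(1)\le C\varepsilon+o(1).$$
Let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 2

Let $\mathcal H$ be $L^2$ of the noise before time $0$. For $F\in\mathcal H$, write $F(x,t)$ for its translates, and define
$$\mathcal S_tF=\big(\Phi_{-t,0}[x\mapsto F(x,-t)-x]\big)_0 .$$
By (2.1), $(\mathcal S_t)$ is a semigroup. Identity (2.3) also holds for two solutions with the same linear tilt, because the current of $(u-v)^2$ is unchanged when one constant is added to both. So each $\mathcal S_t$ is 1-Lipschitz on $\mathcal H$.

Pazy's theorem [P] states that $\mathcal S^k0/k$ converges in norm for every 1-Lipschitz self-map $\mathcal S$ of a Hilbert space. Hence $\mathcal S_t0/t$ converges to some $F\in\mathcal H$. Since $\mathcal S_t0$ has the law of $V_0(t)$, the limit $c=\|F\|_2$ exists.

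Divide $\mathcal S_{s+t}0=\mathcal S_s\mathcal S_t0$ by $t$ and let $t\to\infty$, using (2.1) and (2.4). This shows that $F(x,t)$ is a solution. It has mean zero by reflection symmetry. So if $c>0$, then $\xi=F/c$ is an equilibrium. It is an analogue of the TASEP speed process [AAV].

Formula (2.2) with $\phi=\delta_0$ gives $\frac d{dt}\mathbb EV_0^2=4\gamma\,\mathbb Er_0(V)+4$. If $c>0$, integration gives $c=2\gamma\,\mathbb Er_0(\xi)$.

Now let $u$ be any solution whose law is invariant in space and time, with $\mathbb Eu_0^2<\infty$. The same formula gives $\frac d{dt}\mathbb Eu_0V_0=\mathbb ED_0(u,V)+2\gamma\,\mathbb Er_0(u)$. By Cauchy–Schwarz,
$$2\gamma\,\mathbb Er_0(u)\le c\,\|u_0\|_2.\tag{4.1}$$
Thus the existence of an equilibrium forces $c>0$. In that case Proposition 4 finishes the proof.

Suppose $c=0$. View the finite system from a uniform site at a uniform time in $[0,nt]$. Every limit law is invariant in space and time and has a finite second moment. By (4.1) and uniform integrability, the space-time average of $\mathbb Er_y(v)$ tends to zero. Then (2.2) gives
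$$\frac1n\sum_x\phi(x/n)\,\mathbb Ev_x(nt)\to\int_0^1\phi\mu_0\,dx$$
for smooth compactly supported $\phi$. By the energy bound, this extends to $\phi=\mu_0$. Conservation of energy now gives $\frac1n\sum_x\mathbb E(v_x(nt)-\mu_0(x/n))^2\to0$. ∎

## 5. Energy does not concentrate

From now on $p\le1/2$. We first show that Lipschitz functions fluctuate on the scale of the largest velocity.

**Lemma 5.** Run the dynamics on $\mathbb Z$ or on a finite cycle, from a deterministic $v\in\ell^2$. Let $f$ be 1-Lipschitz, $T'\ge T>0$ and $q\ge4$. Then
$$|P_{T'}f(v)-P_Tf(v)|\le C(T'-T)\,T^{-1/2}|v|_2,\tag{5.1}$$
$$\mathbb E|f(v(T))-P_Tf(v)|^q\le C_q\Big(|v|_\infty^q+\int_0^T\mathbb E|v(s)|_q^q\,ds\Big).\tag{5.2}$$

*Proof.* It suffices to treat cycles. Large cycles approximate finitely supported solutions on $\mathbb Z$, and general data follow by contraction.

We begin with a gradient estimate of Bakry–Émery type [BE]. Write $\mathcal L=\sum_y(K_y-I)$, where $K_y$ averages over an update at $y$. Let $dF$ be the gradient of $F$ in the variable $v$. Let $\partial_yF$ be its derivative along the unit tangent to the circle on which that update takes values.

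For fixed $e$, the differential of the update has norm at most one, and its range is orthogonal to this tangent. So for Lipschitz $F$, almost everywhere,
$$|dK_yF|^2\le K_y\big(|dF|^2-(\partial_yF)^2\big).$$
With $F_t=P_tf$, it follows that
$$\partial_t|dF_t|^2\le\sum_y\big(|dK_yF_t|^2-|dF_t|^2\big)\le\mathcal L|dF_t|^2-\sum_yK_y(\partial_yF_t)^2 .$$
The operators $K_y$ preserve almost-everywhere inequalities. Integrating along the semigroup gives, almost everywhere,
$$\int_0^TP_s\sum_yK_y(\partial_yF_{T-s})^2\,ds\le1 .$$

Let $\operatorname{osc}_yF$ be the oscillation of $F$ on the circle. Put $Q(F)=\sum_y(\operatorname{osc}_yF/r_y)^2$, with $0/0=0$. The density (1.1) is at least $1/2$, so $Q(F)\le8\pi^2\sum_yK_y(\partial_yF)^2$. Hence the increasing process $A_t=\int_0^tQ(F_{T-s})(v(s))\,ds$ satisfies
$$\mathbb E[A_T-A_t\mid\mathcal F_t]\le8\pi^2.\tag{5.3}$$
Lower semicontinuity of $Q$ and Fatou's lemma extend this from almost every starting point to all of them.

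By Cauchy–Schwarz, $|\mathcal LF|\le\sum_y\operatorname{osc}_yF\le C|v|_2\,Q(F)^{1/2}$. Insert this in $\partial_TF_T=T^{-1}\int_0^TP_s\mathcal LF_{T-s}\,ds$ and use (5.3). This proves (5.1).

For (5.2), put $H_t=\sup_{s\le t}|v(s)|_\infty^2$ and $B_t=\int_0^tH\,dA$. The martingale $F_{T-t}(v(t))$ has jumps at most $CH_T^{1/2}$ and predictable quadratic variation at most $CB_T$. We bound $B_T$ by Garsia's argument. From (5.3) and
$$B_T-B_t=H_t(A_T-A_t)+\int_{(t,T]}(A_T-A_s)\,dH_s$$
we get $\mathbb E[B_T-B_t\mid\mathcal F_t]\le C\,\mathbb E[H_T\mid\mathcal F_t]$. With $k=q/2$, this gives
$$\mathbb EB_T^k=k\,\mathbb E\int_0^T(B_T-B_t)\,d(B_t^{k-1})\le Ck\,\mathbb E[H_TB_T^{k-1}],$$
so $\|B_T\|_k\le Ck\|H_T\|_k$.

The Burkholder–Rosenthal inequality [LLP] states that $\mathbb E|M_T-M_0|^q\le C_q\mathbb E[\langle M\rangle_T^{q/2}+\sup_t|M_t-M_{t-}|^q]$ for a martingale $M$. So the left side of (5.2) is at most $C_q\mathbb EH_T^{q/2}$. Finally, $H_T^{q/2}$ is at most $|v|_\infty^q$ plus the sum of $(\sum_{x\in[y]}v_x^2)^{q/2}$ over all updates. Taking expectations proves (5.2). ∎

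Fix a smooth function $\chi$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[2,\infty)$, with $\chi'>0$ in between. The rest of this section concerns solutions on $\mathbb Z$.

**Lemma 6.** If $|v(0)|_2\le1$, then $\mathbb E|v_0(T)|\le CT^{-1/60}$.

*Proof.* By the Markov property, the supremum of the left side over all such data is nonincreasing in $T$. We may assume that $T$ is large.

By (2.2), $\rho_x=\mathbb Ev_x^2$ satisfies $|\partial_t\rho-\Delta\rho|_1\le Cp$. The heat kernel is at most $Ct^{-1/2}$, so $\rho_0(t)\le Ct^{-1/2}+Cp\sqrt t$. Taking $t=\min(T,1/p)$ gives
$$\mathbb E|v_0(T)|\le C(T^{-1/4}+p^{1/4}).$$
This suffices when $p\le T^{-1/15}$.

Otherwise put $w=T^{1/6}$. Let $\phi_x$ be $\chi(x/w)$ multiplied by a smooth cutoff at scale $w^3$. Then $|\phi|_2\le Cw^{3/2}$ and $|\Delta\phi|_2\le Cw^{-3/2}$. The difference $\phi_{y+1}-\phi_{y-1}$ is at least $1/(Cw)$ for $|y|\le w$, and its negative part has $\ell^2$ norm at most $Cw^{-3/2}$.

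By (5.1), $|\partial_T\mathbb E\sum\phi_xv_x(T)|\le Cw^{-3/2}$. The momentum balance therefore gives
$$p\sum_{|y|\le w}\mathbb Er_y(v(T))\le Cw^{-1/2}.$$
Since $|v_0|\le C\sum_{|y|\le w}r_y+w^{-1/2}$, we obtain $\mathbb E|v_0(T)|\le Cp^{-1}T^{-1/12}\le CT^{-1/60}$. ∎

We need such decay for high moments. The starting point is the model without collisions.

**Lemma 7.** Let $p=0$.

(a) For every $K\ge1$ there is $k$ such that $\mathbb Ev_0(T)^{2k}\le C_KT^{-K}$ whenever $|v(0)|_2=1$.

(b) There is $c_0>0$ such that, for any deterministic data, with probability at least $1-CS^{-1/2}$,
$$\sum_{x\ge\sqrt S}v_x(S)^2\ge c_0\,v_0(0)^2 .$$
The same holds for the sum over $x\le-\sqrt S$.

*Proof.* Take tagged particles that are independent given the noise. Averaged over $e$, a particle lands uniformly on the updated triple. So each particle is a random walk with generator $\Delta$, and a martingale in the joint filtration. Two particles in the updated triple land on different sites with probability at least $1/C$. Indeed, this probability is a positive continuous function of the direction of $(m_y,r_y)$.

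(a) Start $k$ particles independently with law $v_x(0)^2$. By (2.5), $\mathbb Ev_0(T)^{2k}=\mathbb P(X(T)=0)$, where $X\in\mathbb Z^k$. Put
$$R=R_1+R_2,\qquad R_1=(A^2+|X|^2)^{1/2},\qquad R_2=k^{-2}\sum_{i<j}|X_i-X_j| ,$$
with $A^2\ge k$. Let $\mathcal G$ be the joint generator, and let $\Gamma$ be the rate of the predictable quadratic variation of $R$. By convexity, $\mathcal GR_1\ge0$ and $\mathcal GR_2\ge0$.

If two particles share a site, then $\mathcal GR_2\ge1/(Ck^2)$. So $\mathcal G(R^2)\ge A/(Ck^2)$, while $\Gamma\le C_k$.

If all particles are on distinct sites, each update moves at most three of them. Then $R_2$ jumps by at most $C/k$, at total rate at most $3k$. A jump of $R_1$ is at most $C\sum_{X_i\in[y]}(|X_i|+1)/R_1$. Hence $\Gamma\le C$, with $C$ independent of $k$. Since $\mathcal G(R_1^2)=4k$, we also have $\mathcal G(R^2)\ge2R_1\mathcal GR_1\ge4k-C$.

Put $Y=R^2+T-t$. For large $A$, Taylor's formula bounds the drift of $Y^{-K}$ by
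$$KY^{-K-1}\big(1-\mathcal G(R^2)+C_K\Gamma\big).$$
Choose $k$ large and then $A$ large. The drift is then nonpositive in both cases, so $A^{-2K}\mathbb P(X(T)=0)\le T^{-K}$.

(b) Start two particles $X,X'$ at $0$. The function $(1+(X-X')^2)^{1/2}$ has nonnegative drift, and drift at least $1/C$ when $|X-X'|\le2$. So the expected time in $[0,S]$ during which $|X-X'|\le2$ is at most $C\sqrt S$.

Let $\phi_x=\chi(x/\sqrt S-3)$ and $Y=\mathbb E^\omega\phi(X(S))$. The central limit theorem gives $\mathbb EY\ge2c_0$ for large $S$. The martingales obtained by evaluating $e^{(S-t)\Delta}\phi$ at $X(t)$ and at $X'(t)$ have jumps at most $CS^{-1/2}$. They jump together only when $|X-X'|\le2$. Their covariance at time $S$ is $\operatorname{Var}Y$, which is therefore at most $CS^{-1/2}$. Now use Chebyshev's inequality and (2.5). ∎

Put $\delta=121^{-2}$.

**Proposition 8.** For every sufficiently large $q$ there is $p_q>0$ such that, for $p\le p_q$, $t\ge2$ and deterministic data,
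$$\|v_x(t)\|_q\le C_qt^{-\delta}N_{x,t}(v(0)),\qquad \mathbb E|v(t)|_q^q\le C_qt^{1-q\delta}|v(0)|_2^q .$$

*Proof.* Let $\alpha(t)=\sup_{|v(0)|_2\le1}\|v_0(t)\|_q$. This function is nonincreasing and at most one.

Split the data at distance $C_q't$ from $x$, with $C_q'$ large. Bound the effect of the far part by (2.4) with $L=1$. This gives the first inequality below, and summing over $x$ gives the second:
$$\|v_x(t)\|_q\le C_q(\alpha(t)+e^{-t})N_{x,t}(v(0)),\qquad\mathbb E|v(t)|_q^q\le C_qt\,(\alpha(t)+e^{-t})^q|v(0)|_2^q.\tag{5.4}$$
It remains to show that $\alpha(t)\le C_qt^{-\delta}$.

Let $q\ge250\cdot121$. Suppose that for some $L$, large in terms of $q$,
$$\alpha(L)\le L^{-250/q}.\tag{5.5}$$
Put $T=L^{120}$, and let $T\le t\le L^{121}$ and $|v(0)|_2\le1$. Lemma 6 gives $P_TN_{0,L}\le CLT^{-1/60}=C/L$ on the unit ball. Apply (5.2) on $[t,t+T]$, and use (5.4):
$$\|N_{0,L}(v(t+T))\|_q\le C/L+C_qL^{241/q}(\alpha(t)+e^{-t}).$$
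Run the process for a further time $L$, and use (5.4) and (5.5). For large $L$ we get
$$\alpha(t+2T)\le\alpha(t+T+L)\le\tfrac12\alpha(t)+\tfrac1{4L}.$$
Iterating about $L/2$ times gives $\alpha(L^{121})\le1/L$. In particular, (5.5) holds with $L^{121}$ in place of $L$. Induction and monotonicity give $\alpha(t)\le t^{-\delta}$ for all $t\ge L^{121}$.

To start the induction, use Lemma 7(a) with $K=300$. For $q\ge2k$ we can fix a large $L$ such that $\alpha(L)\le\frac12L^{-250/q}$ when $p=0$. The probability that a collision occurs on some chain ending at $(0,L)$ tends to zero with $p$. When none occurs, $v_0(L)$ is the same as for $p=0$, for all data. So (5.5) holds for all small $p$. ∎

Call initial data *regular* if they have the form $\varphi(g_x)$. Here the $g_x$ are i.i.d. standard Gaussians independent of the noise, $\varphi$ is bounded and Lipschitz, and $\varphi(g_0)$ has mean $0$ and variance $1$. Constants may now depend on $\varphi$, but the thresholds for $p$ do not.

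**Corollary 9.** For every small $\eta>0$ there is $p(\eta)>0$ such that the following holds for $p\le p(\eta)$, regular data and large $T$. If $t\le T$ and $f$ is a 1-Lipschitz function of $(v_x)_{|x|\le T}$, then
$$\|f(v(t))-\mathbb Ef(v(t))\|_{1/\eta}\le T^\eta .$$

*Proof.* Take $q\ge3/(\delta\eta)$ large and $p\le p_q$. Let $M=\sup_{t\le T}\|v_0(t)\|_q$. It is at least one, and it is finite by (2.4).

Replace $\mathbb Z$ by a cycle of length about $T^2$ with i.i.d. data. The two solutions agree on $|x|\le T$ up to time $T$, except with probability $e^{-T}$. Apply (5.2) conditionally on $g$. The conditional mean is a Lipschitz function of $g$, so Gaussian concentration controls its fluctuations. Together these give
$$\|f(v(t))-\mathbb Ef(v(t))\|_q\le C_qT^{3/q}M.\tag{5.6}$$

Take $L=T^{4/(\delta q)}$ and $f=N_{0,L}$, whose part outside $[-T,T]$ is negligible. Its mean is at most $C\sqrt L$. For $t\ge L$, Proposition 8 gives
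$$\|v_0(t)\|_q\le C_qL^{-\delta}\big(\sqrt L+T^{3/q}M\big)\le C_q\sqrt L+M/2 .$$
For $t\le L$, (2.4) gives the bound $C_q\sqrt L$. So $M\le C_qT^{2/(\delta q)}$, and (5.6) proves the claim. ∎

## 6. Synchronization

**Proposition 10.** There are absolute constants $p_0,\theta>0$ with the following property. Let $0\le p\le p_0$. Let $u,v$ start from regular data, built from the same or from independent Gaussians, at two times in $[-2T,-T]$. Then
$$\mathbb E|u_0(0)-v_0(0)|^2\le CT^{-\theta}.$$

The idea is as follows. At most times $D(u,v)$ is tiny, so $u$ is locally an affine function of $v$. The affine function can change only across places where both solutions are almost flat. Such places cut off pieces that evolve on their own. By Section 5, these pieces cannot stay narrow.

*Proof.* Let $T$ be large and put $S_1=T^{1/1000}$. There are two cases.

- **Case A:** $p\ge S_1^{-1/10}$. Put $S=S_1$.
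- **Case B:** $p<S_1^{-1/10}$. Put $S=S_1^{1/100}$, so that $p\le S^{-10}$.

Ignoring integer parts, set
$$L=S^{\delta/100},\qquad\ell=L^{1/10},\qquad W=4\kappa S,\qquad\varepsilon=S^{-20}.$$
Since $\ell$ is at least a fixed power of $T$, we can fix $\eta$ so small that, in Corollary 9, a deviation of $\ell/4$ has probability at most $T^{-10}$. Put $p_0=p(\eta)$.

By (2.3), some time interval of length $S+1$ in $[-T,0]$ has $\int\mathbb ED_0\,dt\le CS/T$. Shift time so that this interval starts at $0$. By (2.3) again, it suffices to prove the bound at this new time $0$. Below, $z$ denotes either $u$ or $v$, and
$$G_x=(\nabla u_x,\nabla v_x),\qquad\mathbf r_y=(r_y(u),r_y(v)).$$
An update at $y$ touches the four bonds $y-2,\dots,y+1$.

Let $H=[a,b]\subset[-2W,2W]$ have length at most $L^2$. We write $z_a,z_b$ for the values at time $0$. Let $z^H$ be the solution whose data equal $z(0)$ on $H$, $z_a$ to its left, and $z_b$ to its right. Call $H$ *bad* if, for $z=u$ or $z=v$, the following happens.

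- In Case A: the solution with data $(z(0)-z_a)\mathbf 1_H$ has sup norm at time $S$ larger than $S^{-\delta/2}$ times its $\ell^2$ norm.
- In Case B: at some starting site in $H$, the rightward conclusion of Lemma 7(b) fails for $z^H-z_b$, or the leftward one fails for $z^H-z_a$.

**Step 1: a good event.** With probability at least $1-S^{-1/4}$, the following hold in $[-5W,5W]\times[0,S]$.

- **(G1)** There are at most $S^3$ updates, and no chain spans a distance $W/4$.
- **(G2)** Everywhere, $|z|\le\ell$ and $D_y(u,v)\le S^{-200}$.
- **(G3)** After each update, all four touched bonds have $|G_x|\ge\sqrt\varepsilon\,|\mathbf r_y|$.
- **(G4)** At times $0$ and $S$, every interval $B$ has $|\sum_Bz_x|\le\ell|B|^{1/2}$ and $\big|(\sum_Bz_x^2)^{1/2}-|B|^{1/2}\big|\le\ell$.
- **(G5)** At most $W/L^2$ intervals are bad.
- **(G6)** In Case A, the net momentum of $z$ carried rightwards across the bond $-2W$ is at least $S^{4/5}$.

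Property (G1) follows from Section 2. Corollary 9 gives (G4). It also gives the bound on $|z|$, after summing moments over updates as in Lemma 5. Once $D_y>S^{-200}$, this persists for a unit time with probability at least $e^{-5}$. So the bound on $D$ fails with probability at most $CS^{202}/T$.

After an update, each touched gradient of $z$ is a constant plus a sinusoid in the angle of $e$, with amplitude at least $r_y(z)/2$. So (G3) fails with probability at most $C\varepsilon^{1/4}$ per update.

Each of the at most $CWL^2$ intervals is bad with probability at most $CL^2S^{-1/2}$. In Case A this follows from Proposition 8. In Case B it follows from Lemma 7(b), since the region contains a collision with probability at most $CS^{-8}$. Markov's inequality gives (G5).

For (G6), let $I_x$ be the net momentum carried across bond $x$. Up to a martingale of variance $O(S)$, it is the time integral of
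$$\gamma(r_x+r_{x+1})+(m_x-m_{x+1})+(z_x-z_{x+1}).$$
Average over $W$ consecutive bonds. The differences telescope, and the average of $r$ is $CW^{-1/2}$-Lipschitz. By Corollary 9, the average of $I_x$ is within $C\ell\sqrt S$ of $2\gamma\int_0^S\mathbb Er_0\,dt$ in $L^2$.

The estimates in (G4) hold with high probability at any fixed time. Applied to an interval of length $L$, they give $\mathbb Er_0\ge1/(CL)$. So the mean of $I_x$ is at least $S^{9/10}/(CL)$. Finally, (G4) gives $|I_x-I_{x'}|\le C\ell\sqrt S$. This proves (G6).

In Steps 2–5, and until the last paragraph of Step 6, we work on the good event. By (G1) and contraction, any two solutions satisfy
$$|w(S)-w'(S)|_{\ell^2[-3W,3W]}\le|w(t)-w'(t)|_{\ell^2[-4W,4W]}\qquad(0\le t\le S).\tag{6.1}$$

**Step 2: clusters.** Divide the box $[-4W,4W]\times[0,S]$ into cells by cutting each strip $[x,x+1]\times[0,S]$ at the updates that touch bond $x$. The vector $G$ is constant on each cell. Call a cell *open* if $|G|>\varepsilon$. Two cells are adjacent if they share a segment of positive length. A *cluster* is a connected component of open cells.

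We claim that on each cluster, $G$ lies within $S^{-40}$ of one line through the origin.

For horizontally adjacent cells, (G2) gives
$$|G\wedge G'|\le C|\Pi u\wedge\Pi v|\le C\ell\sqrt D\le C\ell S^{-100}.$$

For vertically adjacent cells, let $G$ and $G'$ be the values before and after the update. We may assume $\mathbf r\ne0$, and we put $\hat{\mathbf r}=\mathbf r/|\mathbf r|$. The update rule gives
$$|G'-G|\le C|\mathbf r|,\qquad|(G'-G)\wedge\hat{\mathbf r}|\le C\sqrt D.$$
The two new inner gradients are parallel to $\mathbf r$. So (G3) and the horizontal estimate give $|G'\wedge\hat{\mathbf r}|\le C\ell S^{-100}/(\sqrt\varepsilon|\mathbf r|)$ on all four bonds. Hence $|G\wedge G'|\le C\ell S^{-90}$.

The lines spanned by $G$ on adjacent open cells therefore make an angle at most $C\ell S^{-50}$. There are at most $CS^3$ cells, and the claim follows.

**Step 3: clusters evolve on their own.** Let $\mathcal U$ be a union of clusters. Let $h=\nabla z$ on the cells of $\mathcal U$, and $h=0$ elsewhere. We claim that every solution $w$ with $|\nabla w(0)-h(0)|\le\varepsilon$ on the box satisfies
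$$|\nabla w(S)-h(S)|\le S^{-6}\quad\text{on }[-3W,3W].\tag{6.2}$$

By (2.1), the dynamics acts on gradients. Consider an update whose four bonds lie in the box.

Suppose $|\mathbf r|>\sqrt\varepsilon$. By (G3) the four new cells are open, so all open cells among the eight involved belong to one cluster. On these eight cells, either $h=0$ or $|h-\nabla z|\le\varepsilon$.

Suppose $|\mathbf r|\le\sqrt\varepsilon$. Then applying the update to $h$ would change it by $O(\sqrt\varepsilon)$. The actual change of $h$ is also $O(\sqrt\varepsilon)$. Indeed, on each bond, either the old and new cells lie in the same cluster, or both values of $G$ are $O(\sqrt\varepsilon)$.

In both cases $h$ obeys the update rule up to an error $O(\sqrt\varepsilon)$ on four bonds. This is an error $O(\sqrt{\varepsilon W})$ in $\ell^2$ for the configuration on the box. Errors at the ends of the box do not reach $[-3W,3W]$, by (G1). Summing the errors with (6.1) gives $C\varepsilon W^{3/2}+CS^3\sqrt{\varepsilon W}\le S^{-6}$, which proves (6.2).

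**Step 4: crossing clusters.** Call a cluster *heavy* if it has a time-$0$ cell in $[-W,W]$ with $|G|\ge L^{-2}$.

A heavy cluster reaches time $S$. Otherwise, take $w$ with $\nabla w(0)=h(0)$ for this cluster. By (6.2), $w(S)$ is within $CS^{-5}$ of a constant on $[-3W,3W]$. Subtract this constant. By (2.5) and (G1), the initial energy in $[-2W,2W]$ is at most $CS^{-9}$. This holds for both choices of $z$, contradicting heaviness.

For a cluster meeting both times $0$ and $S$, define its *base* and its *top* as the smallest intervals containing its cells at these times. By planarity, any other cluster with a time-$0$ cell in the base is enclosed. Such a cluster has no time-$0$ cell outside the base and does not reach time $S$. So the bases of distinct heavy clusters have disjoint interiors, and likewise their tops.

**Step 5: there are at most $CW/L^2$ heavy clusters.** At most $CW/L^2$ heavy clusters have a base or top longer than $L^2$, or a bad base. Suppose that $\mathcal C$ is another heavy cluster, with base $H=[a,b]$ and top $[a',b']$. Choose $z$ with $|\nabla z(0)|\ge L^{-2}/2$ somewhere in $H$.

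Apply (6.2) to the union of all clusters with a time-$0$ cell in $H$. Outside $[-2W,2W]$ the solution $z^H$ does not change. We obtain
$$z^H_x(S)=z_a+O(S^{-5})\ \ (x\le a'),\qquad z^H_x(S)=z_b+O(S^{-5})\ \ (x\ge b').\tag{6.3}$$

*Case B.* Either $b'\le a+\sqrt S$ or $a'\ge b-\sqrt S$. In the first case, choose $x\in H$ with $|z_x(0)-z_b|\ge L^{-2}/4$. By (6.3), the energy of $z^H(S)-z_b$ to the right of $x+\sqrt S$ is $O(S^{-9})$. So $H$ is bad, a contradiction. The second case is symmetric.

*Case A.* We first show that $|a'-a|\ge S^{3/4}$. Take a path through $\mathcal C$ from bottom to top. Let $\mathcal U$ be the union of the other clusters lying to its left, and let $h$ be as in Step 3. Let $w$ be the solution whose data equal $z(0)$ on $(-\infty,a]$, have gradient $h(0)$ on $H$, and are constant on $[b,\infty)$.

By (G1), $w$ and $z$ carry the same momentum across the bond $-2W$, and $w$ carries none across $2W$. By (6.2), $w(S)$ is within $CS^{-5}$ of $z(S)$ to the left of $a'$. It is within $CS^{-5}$ of its initial constant to the right of $b'$. So (G2), (G4), (G6) and conservation of momentum give
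$$S^{4/5}\le\sum_{x>-2W}\big(w_x(S)-w_x(0)\big)\le C\ell\sqrt S+C\ell L^2\big(|a'-a|+L^2\big).$$
This forces $|a'-a|\ge S^{3/4}$.

Conservation of momentum for $z^H$, together with (6.3), gives $|z_b-z_a|\,|a'-a|\le C\ell L^4$. Thus $|z_b-z_a|\le C\ell L^4S^{-3/4}$. On the box, the data of $z^H-z_a$ are therefore within $S^{-1/5}$ of $(z(0)-z_a)\mathbf 1_H$ in $\ell^2$. Since $H$ is not bad, (6.1) gives
$$|z^H(S)-z_a|\le C\ell L\,S^{-\delta/2}+S^{-1/5}\le L^{-40}\quad\text{on }[-3W,3W].$$
Use this bound on the top and (6.3) elsewhere. The energy of $z^H(S)-z_a$ in $[-3W,3W]$ is then at most $CL^{-78}$. But its initial energy in $H$ is at least $L^{-4}/16$. This contradicts (2.5) and (G1).

**Step 6: conclusion.** Divide $[-W,W]$ into blocks of length $L$. By Steps 4 and 5, all but a fraction $C/L$ of the blocks meet at most one heavy cluster at time $0$.

On such a block, Step 2 gives $\alpha\ge0$ and $\beta$ with $\alpha^2+\beta^2=1$ and $|\nabla(\alpha u-\beta v)|\le L^{-2}$. By (G4), the block means of $u$ and $v$ are $O(L^{-2/5})$, and their root mean squares are $1+O(L^{-2/5})$. Hence
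$$\alpha u-\beta v=O(L^{-2/5})\ \text{ on the block},\qquad\alpha=|\beta|+O(L^{-2/5}).$$
Some triple in the block has $r_y(v)\ge1/(CL)$. If $\beta$ were negative, this triple would have $D_y\ge1/(CL^2)$, contrary to (G2). So $\beta>0$, and the mean square of $u-v$ on the block is $O(L^{-4/5})$.

On the remaining blocks the mean square is $O(1)$, by (G4). The complement of the good event contributes at most $C\ell^2S^{-1/8}$, by Cauchy–Schwarz and Corollary 9. Translation invariance gives $\mathbb E(u_0-v_0)^2\le CL^{-4/5}$. Since $L$ is at least a fixed power of $T$, the proposition follows. ∎

## 7. Proof of Theorem 1

(a) Let $\zeta$ be regular. Summing Proposition 10 over dyadic scales shows that $(\Phi_{-s,0}\zeta)_0$ converges in $L^2$ as $s\to\infty$, uniformly in $p\le p_0$. The limit is the same for all regular data, including independent copies, so it is a function of the noise. It has mean $0$ and variance $1$, and by (2.4) its translates form a solution. This is the equilibrium $\xi^p$.

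General i.i.d. data can be realized as $\varphi(g_x)$ with $\varphi$ square integrable. Approximate $\varphi$ by normalized bounded Lipschitz functions and use (2.3). This proves (a).

(b) The speed is positive for $p>0$ by Lemma 3.

Couple all values of $p$ by giving each update a uniform variable that decides whether the collision happens. For fixed $s$ and regular $\zeta$, the map $p\mapsto(\Phi_{-s,0}\zeta)_0$ is continuous in $L^2$. By uniform convergence, so is $p\mapsto\xi_0^p(0)$. At $p=0$ the standard Gaussian product measure is invariant, so it is the law of $\xi^0(0)$. Since $\mathbb Er_0(\xi^0)=\sqrt{\pi/2}$, we get $c(p)/p\to1/\sqrt\pi$.

Now let $p>0$, and put $s_x=\operatorname{sgn}\nabla v_x$. Start from the Gaussian product measure. By (1.1), at time $0$,
$$\tfrac d{dt}\mathbb Es_0=p\,\mathbb E[s_0(s_{-1}+s_0+s_1)]=p/3\ne0.$$
So this measure is not invariant.

(c) We may pass to a subsequence along which $p_n$ converges. Let $v'$ be the solution with data $\mu_0(x/n)+\sigma_0(x/n)\xi^{p_n}_x(0)$. By the continuity just proved, Proposition 4 applies to $v'$.

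Fix $s>0$. By (2.1), locality and the uniform continuity of $\mu_0,\sigma_0$,
$$v_x(s)-v'_x(s)=\sigma_0(x/n)\big((\Phi_{0,s}\zeta)_x-\xi^{p_n}_x(s)\big),$$
up to an error whose mean square per site tends to zero as $n\to\infty$. The $\ell^2$ distance between $v$ and $v'$ cannot increase after time $s$. Therefore
$$\limsup_{n\to\infty}\frac1n\,\mathbb E|v(t_n)-v'(t_n)|_2^2\le(\sup\sigma_0)^2\sup_{p\le p_0}\mathbb E\big|(\Phi_{0,s}\zeta)_0-\xi_0^p(s)\big|^2 .$$
By (a), the right side tends to zero as $s\to\infty$. This proves (1.3). ∎
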